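# Exact Long-Time Limit of the Rephasing Dynamics of Two Suddenly Coupled One-Dimensional Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two independent one-dimensional condensates are suddenly coupled, their interference contrast follows a universal scaling function. We determine its long-time average for weakly interacting gases. For the semiclassical (truncated Wigner) dynamics we prove, without assuming ergodicity or a stationary ensemble, that the contrast reaches exactly one half of its ground-state value. This holds in the limit of large Luttinger parameter $K$, on every ring much longer than $\ln K$ Josephson lengths. The two-mode model gives 0.38 instead. For the quantum model, assuming a generalized Gibbs ensemble, we show that one half is a lower bound at every reflectionless coupling, including the Tonks–Girardeau gas.

---

Scaling arguments identify the variables on which a quench depends, but leave the scaling function undetermined. Its value at long times is especially hard to obtain in integrable systems, where thermodynamics does not apply. A basic example is the sudden tunnel coupling of two independent one-dimensional condensates. Dalla Torre, Demler and Polkovnikov [1] showed that the interference contrast obeys

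$$C(t)=(\Delta/\mu)^{\eta}R(\Delta t),\qquad \eta=1/(2K), \tag{1}$$

where $\Delta$ is the gap, $\mu$ the chemical potential and $K$ the Luttinger parameter. They obtained $R$ from a series for $\Delta t\lesssim1$ and numerically at later times. For large $K$ they expected it to follow a two-mode model.

Subsequent studies used Hamiltonian truncation and semiclassical simulations [2–4] or self-consistent approximations [5], and recently included the trap [6]. The formation of breathers was analyzed in Ref. [7], and the quadratic limits were solved in Ref. [8]. To our knowledge, the long-time value of $R$ has not been derived for the nonlinear field.

In this paper we show that the time-averaged contrast $C_\infty$ and the ground-state contrast $C_{\rm gs}$ satisfy

$$C_\infty=\tfrac12\,C_{\rm gs}\qquad(K\to\infty). \tag{2}$$

The reason is that the initial fluctuations break the uniform Josephson oscillation into breathers at rest, which exert no pressure.

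The closest precedents concern the focusing nonlinear Schrödinger equation. There modulational instability doubles the kurtosis of a noisy plane wave [9], and a quantum counterpart occurs in the attractive Bose gas [10]. The doubling was explained by a gas of solitons at rest with zero momentum flux [11,12], and we borrow that picture. Those explanations assume that the soliton phases randomize. Here we derive the vanishing of the pressure from the equation of motion and the initial noise.

*Uniform phase –* With the sound velocity set to one, the relative phase $\theta$ and its conjugate density $n$ evolve after the quench with

$$H=\int_0^L dx\left[\frac{\pi}{K}n^2+\frac{K}{4\pi}\theta_x^2-g\cos\theta\right], \tag{3}$$

and $C=\langle\cos\theta\rangle$. For large $K$ we have $\Delta^2=2\pi g/K$ and $C_{\rm gs}\to1$. In units $\Delta=1$, the truncated Wigner dynamics on a ring is

$$\theta_{tt}-\theta_{xx}+\sin\theta=0, \tag{4}$$

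$$\theta(x,0)=\theta_0+\epsilon\,w*f_1,\qquad \theta_t(x,0)=\epsilon\,w*f_2,\qquad \epsilon^2=2\pi/K. \tag{5}$$

The fields $f_1,f_2$ are independent centered Gaussians. Their normalized Fourier modes $k\neq0$ have variances $1/(2|k|)$ and $|k|/2$. The cutoff $w$ is any fixed smooth, even probability density supported in $[-\frac12,\frac12]$. The global phase $\theta_0$ is independent of $f_1,f_2$, and is uniformly distributed for independent condensates.

Let $[\,\cdot\,]$ denote the spatial average in one realization. Define

$$c=[\cos\theta],\qquad e_{\rm kin}=\tfrac12[\theta_t^2+\theta_x^2],\qquad e=e_{\rm kin}+1-c,\qquad p=[\theta_t\theta_x]. \tag{6}$$

Both $e$ and $p$ are conserved. The pressure, or momentum flux, is $P=e_{\rm kin}-(1-c)$. Hence

$$c(t)=1-\tfrac12e+\tfrac12P(t). \tag{7}$$

At any fixed time, the limit $K\to\infty$ removes the noise and leaves the pendulum of the two-mode model. Its time average is

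$$\bar c_{\rm pend}=2\,\mathsf E/\mathsf K-1, \tag{8}$$

where $\mathsf E$ and $\mathsf K$ are complete elliptic integrals of modulus $|\sin(\theta_0/2)|$. The mean over $\theta_0$ is about $0.38$. The pendulum has negative mean pressure, $\bar P=2\bar c_{\rm pend}-2\cos^2(\theta_0/2)$, and it is unstable to long-wavelength modulations [7,13]. Weak noise can therefore change the long-time result.

*One dimension, weak interactions –* Our main result is the following.

**Theorem.** *Consider Eqs. (4) and (5) with any distribution of $\theta_0$. Let $K\to\infty$ and $L/\ln K\to\infty$, with no upper restriction on $L$. Then, in probability,*

$$\limsup_{T\to\infty}\left|\frac1T\int_0^Tc(t)\,dt-\frac{1+c(0)}2\right|\longrightarrow0. \tag{9}$$

A typical realization thus recovers half of the contrast that it initially lacks. For uniform $\theta_0$ the mean of $c(0)$ vanishes, and bounded convergence gives Eq. (2). Since $L$ has no upper restriction, the thermodynamic limit may be taken before $K\to\infty$. Comparison with Eq. (8) shows that the limits of large $K$ and long times do not commute.

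The proof uses the Lax pair [14]. Equation (4) is the compatibility condition of $\psi_x=U\psi$ and $\psi_t=V\psi$, with

$$U=\tfrac i4(\theta_t\sigma_3+\lambda n_+-\lambda^{-1}n_-),\qquad V=\tfrac i4(\theta_x\sigma_3+\lambda n_++\lambda^{-1}n_-), \tag{10}$$

and $n_\pm=\sigma_1\cos\frac\theta2\pm\sigma_2\sin\frac\theta2$. We take $\lambda$ in the upper half-plane $\mathbb H$.

Let $M$ transport $\psi$ once around the ring. It has unit determinant, and its trace $D(\lambda)$ is analytic and conserved. The spectrum $\Sigma$ is the set where $D\in[-2,2]$. Off $\Sigma$, one Floquet solution grows in $x$ at a rate $\gamma(\lambda)>0$, and we call $\omega(\lambda)$ its mean growth rate in $t$. On $\Sigma$ we have $\gamma=0$, while $|\omega|$ is defined by continuity. The density of states is the measure $\nu=\nabla^2\gamma/2\pi$, carried by $\Sigma$.

For $\theta\equiv0$ and $\lambda=e^{\vartheta+i\alpha}$, the two rates are

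$$\gamma_0=\tfrac14{\rm Im}(\lambda-\lambda^{-1})=\tfrac12\cosh\vartheta\sin\alpha,\qquad \omega_0=\tfrac14{\rm Im}(\lambda+\lambda^{-1})=\tfrac12\sinh\vartheta\sin\alpha. \tag{11}$$

They are proportional to the energy and momentum of a breather of rapidity $\vartheta$. The unit circle corresponds to breathers at rest.

The first step is a bound valid for every smooth periodic solution (Appendix A). Any limit point $\bar P$ of the time-averaged pressure satisfies

$$|\bar P+p|\le65\int(|\omega_0|+|\omega|)\,d\nu,\qquad\text{with}\quad|\omega|,|\omega_0|\le\gamma_0,\quad16\int\gamma_0\,d\nu\le e. \tag{12}$$

The term $|\omega_0|$ measures the motion of the breathers. The term $|\omega|$ measures instability, and accounts for the pressure of the pendulum.

The second step controls the motion. Fix a small $\delta>0$ and an angle $a$, and call exceptional the points $\pm1$, $i$ and the solutions of $\lambda^2=e^{\pm ia}$. Choose a smooth function $0\le\chi\le1$, depending continuously on $a$ and supported in a thin neighborhood of the upper unit semicircle. It vanishes within distance $\delta$ of the exceptional points, and equals one on the semicircle beyond distance $2\delta$. For any sequence of initial data and angles $a$ with $L\to\infty$ and $e_{\rm kin}(0)\to0$, we find (Appendix B)

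$$\int\chi|\omega_0|\,d\nu\to0,\qquad\limsup\int(1-\chi)\gamma_0\,d\nu=O(\sqrt\delta). \tag{13}$$

The third step controls the instability, which is associated with complex double zeros of $D^2-4$ [13]. For $0<r<1$, we call the spectrum *$r$-split* if every point of ${\rm supp}\,\chi$ with $|D-2|<r$ lies in a subdomain of $\mathbb H$ that $D$ maps one-to-one onto the disc $|z-2|<r$. An $r$-split spectrum obeys (Appendix C)

$$\int\chi^2\omega^2\,d\nu\lesssim\frac{1+\ln(1/r)}{L}. \tag{14}$$

In the proof, $\lesssim$ hides constants that depend only on $\delta$ and $w$.

Because $r$ enters logarithmically, very weak noise is enough. The last step (Appendix D) shows that, for the data (5) and a suitable choice of $a$,

$${\rm Prob}\left\{\text{the spectrum is }(KL)^{-5}\text{-split}\right\}\to1. \tag{15}$$

We can now prove the theorem. The mean of $e_{\rm kin}(0)$ is $O(1/K)$. With probability tending to one, the event (15) therefore holds together with $|p|\le e_{\rm kin}(0)\le K^{-1/2}$. Equation (12) gives $\nu({\rm supp}\,\chi)\lesssim1$, so Eq. (14) and the Cauchy–Schwarz inequality yield

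$$\int\chi|\omega|\,d\nu\lesssim\sqrt{\ln(KL)/L}\to0.$$

Insert $1=\chi+(1-\chi)$ in Eq. (12) and use Eq. (13). This gives $\limsup|\bar P|=O(\sqrt\delta)$, uniformly over these realizations and over all limit points. Since $\delta$ is arbitrary and $e=1-c(0)+e_{\rm kin}(0)$, Eq. (7) gives Eq. (9). ∎

*One dimension, strong interactions –* Equation (7) has an exact quantum counterpart for every $K>1/2$ (Appendix E):

$$\frac{C(t)}{C_{\rm gs}}=\frac12\left(1+\frac{P(t)}{e_0}\right),\qquad e_0=\frac{M_s^2}{4}\tan\frac{\pi\xi}2,\qquad \xi=\frac1{4K-1}. \tag{16}$$

Here $M_s$ is the soliton mass, $e_0$ is the injected energy density, and $P$ is measured from its ground-state value.

To use this identity we make the standard assumption that the infinite system relaxes to a generalized Gibbs ensemble (GGE). At the reflectionless points $4K=3,4,5,\dots$, we show that every GGE with this energy has $0\le P\le e_0$. Therefore

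$$\tfrac12\,C_{\rm gs}\le C_\infty\le C_{\rm gs}. \tag{17}$$

These points include the Tonks–Girardeau gas, $K=1$. The upper bound is reached at the free-fermion point $K=1/2$. The lower bound is reached for $K\to\infty$, given the usual semiclassical correspondence of the conserved charges [15,16]. This is a second route to Eq. (2), which uses the semiclassical approximation only at $t=0$.

*Discussion and conclusion –* The results above have different status. Equation (9) is a theorem about the truncated Wigner dynamics at fixed cutoff. As in the diagonal ensemble, the time average is taken before the ring becomes large. Equation (17), and Eq. (2) for the full quantum evolution, rest on the assumptions just stated. We have not determined the relaxation time, or the value of $C_\infty$ within the window (17) at intermediate $K$.

The size condition matters, because a sufficiently short ring has no unstable mode and keeps the negative pressure of the pendulum. Hamiltonian truncation on a finite ring, at $K\approx22$ and up to $\Delta t\approx20$, gives a plateau near $0.43$ [3]. This lies between the two-mode value and Eq. (2). Testing the limit requires longer rings and times.

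In summary, the long-time contrast measures the pressure left by the quench. For weakly interacting condensates this pressure vanishes and half of the ground-state coherence is recovered. Phonons therefore change the rephasing by a finite amount even as the anomalous dimension $\eta$ tends to zero.

## Appendix A: Derivation of the pressure bound, Eq. (12)

We use standard facts about subharmonic functions, for which see Ref. [17].

*Spatial growth rate.* The Hermitian parts of $U$ and $V$ have norm at most $\gamma_0$. Hence $\|M\|\le e^{L\gamma_0}$ at all times, and $0\le\gamma\le\gamma_0$. The larger eigenvalue of $M$ gives

$$\gamma=\frac1L\int_{-2}^2\frac{\ln|D-z|\,dz}{\pi\sqrt{4-z^2}},\qquad \int f\,d\nu=\frac1L\int_{-2}^2\frac{dz}{\pi\sqrt{4-z^2}}\sum_{D(\lambda)=z}f(\lambda). \tag{A1}$$

Thus $\gamma$ is continuous and subharmonic. The substitution $\psi=e^{\mp i\theta\sigma_3/4}\tilde\psi$ turns $U$ into

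$$\tfrac i4\left\{\pm\lambda^{\pm1}\sigma_1+(\theta_t\pm\theta_x)\sigma_3\mp\lambda^{\mp1}(\sigma_1\cos\theta\mp\sigma_2\sin\theta)\right\}.$$

Evaluate this at $t=0$. For $|\lambda|^{\pm1}\ge1$, all terms but the first are bounded. When $\gamma_0$ is large, the Riccati equation for the ratio of the two $\sigma_1$ components has a periodic solution of size $O(1/\gamma_0)$. It follows that $\gamma_0-\gamma$ is bounded on $\mathbb H$. At $\lambda=iy^{\pm1}$ the ratio is $i(\theta_t\pm\theta_x)/2y+O(y^{-2})$, so

$$(\gamma_0-\gamma)(iy^{\pm1})=\frac{e\pm p}{4y}+O(y^{-2}),\qquad y\to\infty. \tag{A2}$$

Error terms in this Appendix may depend on the initial data.

The function $\gamma_0-\gamma$ is bounded, superharmonic and zero on $\mathbb R\setminus\{0\}$. It therefore equals its Green potential:

$$(\gamma_0-\gamma)(\lambda)=\int\ln\left|\frac{\lambda-\bar z}{\lambda-z}\right|d\nu(z). \tag{A3}$$

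Fatou's lemma and Eq. (A2) give

$$8\int{\rm Im}\,z\,d\nu\le e+p,\qquad8\int\frac{{\rm Im}\,z}{|z|^2}\,d\nu\le e-p. \tag{A4}$$

Adding these gives $16\int\gamma_0\,d\nu\le e$.

*Temporal growth rate.* Take a sequence $T\to\infty$ along which the time averages converge to $\bar c$ and $\bar P$. On a small disc where $D^2\ne4$, choose analytic eigenvectors $v_1,v_2$ of $M$ at $t=0$. Let $W$ propagate $\psi(0,t)$ from $t=0$ to $T$. The functions $\omega_{j,T}=T^{-1}\ln|Wv_j|$ are subharmonic and locally uniformly bounded.

At time $T$, the spectral projector of $M$ has norm $|Wv_1||Wv_2|/|\det(v_1,v_2)|\ge1$. This norm is bounded in $T$, because $M$ is bounded and its eigenvalues are fixed and distinct. Hence $\omega_{1,T}+\omega_{2,T}=O(1/T)$.

Along a subsequence both functions converge to subharmonic limits. The limits sum to zero, so they are harmonic. Hartogs' lemma, applied to both, makes the convergence locally uniform. A diagonal subsequence then defines a two-valued harmonic function $\pm\omega$ away from the zeros of $D^2-4$. It obeys $|\omega|\le\gamma_0$ and changes sign when the two eigenvalues of $M$ are exchanged. It does not depend on the base point $x=0$, since spatial transport is bounded in time.

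*Relation to the pressure.* At $\lambda=iy$, let $\psi$ be the growing Floquet solution and write $\langle n\rangle=\psi^\dagger n\psi/|\psi|^2$. Then

$$\partial_x\ln|\psi|=-\frac y4\langle n_+\rangle-\frac1{4y}\langle n_-\rangle,\qquad(\partial_t-\partial_x)\ln|\psi|=\frac{\langle n_-\rangle}{2y}.$$

The spatial average of the first expression is the conserved rate $\gamma=y/4+O(1/y)$. Hence $[1+\langle n_+\rangle]=O(y^{-2})$ uniformly in time. Since $\langle\vec\sigma\rangle$ is a unit vector, we also have $|\langle n_-\rangle+\cos\theta|^2\le2(1+\langle n_+\rangle)$.

Averaging the second expression over space and time now gives $\omega-\gamma=-\bar c/2y+O(y^{-2})$. With Eqs. (A2) and (7),

$$F(iy)=-\frac{\bar P+p}{4y}+O(y^{-2}),\qquad F\equiv\omega-\omega_0. \tag{A5}$$

*Harmonic measure.* The Hermitian parts of $V\mp U$ show that $|\omega\mp\gamma|\le\frac12$ for $|\lambda|^{\pm1}\ge1$. The same holds for $\omega_0\mp\gamma_0$. So $F$ is bounded and harmonic on $\mathbb H\setminus\Sigma$, and vanishes on $\mathbb R\setminus\{0\}$. Thus $F(iy)$ is the integral of its boundary values on $\Sigma$ against harmonic measure.

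Let $G$ be the Green function of $\mathbb H\setminus\Sigma$ with pole at $iy$. For large $y$ we have $\gamma\ge y/10$ on the disc $|\lambda-iy|\le y/2$. On the boundary of that disc $G\le\ln5$, by comparison with the half-plane. The maximum principle gives $G\le(10\ln5/y)\gamma$ outside the disc.

Both $G$ and $\gamma$ vanish on the analytic arcs that form $\Sigma$. Comparing their normal derivatives bounds the harmonic measure on $\Sigma$ by $(10\ln5/y)\nu$. Therefore

$$y|F(iy)|\le10\ln5\int(|\omega|+|\omega_0|)\,d\nu.$$

Equation (A5) and $40\ln5<65$ complete the proof of Eq. (12).

## Appendix B: Derivation of the limiting spectrum, Eq. (13)

For a constant phase $\beta$ at rest, $U=U_\beta$ has eigenvalues $\pm ik_\beta$, where

$$k_\beta=\tfrac14\sqrt{\lambda^2+\lambda^{-2}-2\cos\beta},\qquad\gamma_\beta=|{\rm Im}\,k_\beta|. \tag{B1}$$

Its density of states is $d\nu_\beta=|dk_\beta|/\pi$ on the arcs $\lambda=e^{i\alpha}$ with $\sin\alpha\le|\sin(\beta/2)|$. An arc of length $\delta$ has mass $O(\sqrt\delta)$, uniformly in $\beta$.

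It suffices to treat subsequences along which $a$ converges and the spatial distribution of $\theta(x,0)$ modulo $2\pi$ converges to a measure $m$. Set

$$\gamma_*=\int\gamma_\beta\,dm,\qquad\nu_*=\int\nu_\beta\,dm,\qquad e_*=\int(1-\cos\beta)\,dm.$$

Then $e\to e_*$ and $p\to0$.

Cut the ring into intervals of length between $l$ and $2l$, with $l$ fixed. On all but a vanishing fraction of them, $\int(\theta_t^2+\theta_x^2)\,dx\le e_{\rm kin}^{1/2}$. On these intervals the transfer matrix approaches that of a constant phase, and $\|e^{lU_\beta}\|\le(1+l\|U_\beta\|)e^{l\gamma_\beta}$. On the others we use the bound $\gamma_0$. Multiplying the norms and then letting $l\to\infty$ gives, pointwise,

$$\limsup\gamma\le\gamma_*. \tag{B2}$$

Energy conservation supplies the opposite inequality. For $\varrho>1$ define

$$J(f)=\varrho\int_0^\pi f(\varrho e^{i\alpha})\sin\alpha\,d\alpha.$$

The kernel in Eq. (A3) has $J=\pi\,{\rm Im}\,z\,\min(1,\varrho^2/|z|^2)$. Equation (A4) then gives $J(\gamma_0-\gamma)\le\pi(e+p)/8$. The Laurent series $4k_\beta=\lambda-\lambda^{-1}\cos\beta+O(\lambda^{-3})$ has real coefficients and gives $J(\gamma_0-\gamma_*)=\pi e_*/8$ exactly. Hence $\liminf J(\gamma-\gamma_*)\ge0$.

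By Eq. (B2) and dominated convergence, the positive part of $\gamma-\gamma_*$ contributes nothing in the limit. So $J(|\gamma-\gamma_*|)\to0$. The interior of the unit circle is treated by $\lambda\to1/\bar\lambda$ and $p\to-p$. Thus $\gamma\to\gamma_*$ in $L^1_{\rm loc}$, and $\nu\to\nu_*$ on compactly supported test functions.

Since $\omega_0=0$ on the unit circle, the first part of Eq. (13) follows. Applying Eq. (A3) to $\gamma_*$ gives $16\int\gamma_0\,d\nu_*=e_*$. Together with $16\int\gamma_0\,d\nu\le e$, this yields

$$\limsup\int(1-\chi)\gamma_0\,d\nu\le\int(1-\chi)\gamma_0\,d\nu_*=O(\sqrt\delta).$$

## Appendix C: Derivation of the instability bound, Eq. (14)

Let $f=\chi|\omega|$. Since $\omega$ is locally harmonic and $\omega\nabla\omega$ is single-valued, integration by parts gives

$$\int|\nabla f|^2d^2\lambda\le\int\omega^2|\nabla\chi|^2d^2\lambda\lesssim1. \tag{C1}$$

The finitely many zeros of $D^2-4$ in ${\rm supp}\,\chi$ are removed by logarithmic cutoffs. These cost nothing in the limit, because $\omega$ is bounded.

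We transfer this estimate to the plane of $z=D(\lambda)$. Define

$$S(z)^2=\sum_{D(\lambda)=z}f(\lambda)^2,\qquad E(z)=\sum_{D(\lambda)=z}\frac{|\nabla f|^2}{|D'|^2}.$$

Then $|\nabla S|^2\le E$ by Cauchy–Schwarz, and $\int E\,d^2z\lesssim1$ by a change of variables in Eq. (C1).

Consider a circle $|z-2|=s$ with $s<r$. Because the spectrum is $r$-split, each preimage that meets ${\rm supp}\,\chi$ is a closed loop around one simple zero of $D^2-4$. Going around this loop exchanges the eigenvalues of $M$ and reverses the sign of $\omega$. So $f$ vanishes somewhere on the loop.

Integrating the gradient from that zero and summing over the loops gives

$$\max_{|z-2|=s}S^2\le2\pi s\oint E\,|dz|.$$

For some $s\in(r/2,r)$, the right-hand side is $\lesssim1$. Radial integration and Cauchy–Schwarz then give, for $1\le s'\le5$,

$$\int S(2+s'e^{i\alpha})^2d\alpha\le2\int S(2+se^{i\alpha})^2d\alpha+2\ln\frac{s'}s\int|\nabla S|^2d^2z\lesssim1+\ln\frac1r.$$

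By Poincaré's inequality, the squared $H^1$ norm of $S$ on $|z-2|<5$ obeys the same bound. By the Sobolev trace theorem, so does its squared $L^6$ norm on $[-2,2]$. The weight $(4-z^2)^{-1/2}$ belongs to $L^{3/2}$, so Hölder's inequality in Eq. (A1) gives Eq. (14).

## Appendix D: Technical details of the splitting by noise, Eq. (15)

As in Wegner's estimate for disordered systems [18], we average over a few random variables with all others fixed. Matrix norms here are Frobenius norms.

*Four local modes.* Let $b=w*w$, supported in $[-1,1]$. Regard $w'$ and $w''$ as shifts of $f_1$ or $f_2$. Their inverse-covariance norms have finite nonzero limits as $L\to\infty$, and they are orthogonal by parity. The data (5) are therefore the sum of a background and an independent perturbation

$$\delta\theta=s_1b'+s_2b'',\qquad\delta\theta_t=s_3b'+s_4b''.$$

The $s_j$ are independent centered Gaussians with variances of order $1/K$. Their joint density is $\lesssim K^2$.

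We choose $a$ to be the background phase at $x=0$. With probability tending to one, $s$ lies in any fixed small cube $Q$, and the background on $[-1,1]$ is within any fixed distance of $(\theta,\theta_t)=(a,0)$. We condition on such a background.

Let $\mathcal T$ be the transfer matrix across $[-1,1]$, and set $A=e^{-U_a}\mathcal Te^{-U_a}$. Up to conjugation, $M=B(\lambda)A(\lambda,s)$. The matrix $B$ is independent of $s$, has unit determinant, and obeys $1\le\|B\|\le e^{O(L)}$ on compact subsets of $\mathbb H$.

For an exactly constant background and $s=0$, we have $A=1$ and $\partial_jA=\int e^{-xU_a}(\partial_jU)e^{xU_a}dx$. At $\lambda=e^{i\alpha}$, direct calculation gives

$$[U_a,\partial_aU_a]=\tfrac18\sin2\alpha\;\sigma_3,\qquad Z\equiv[U_a,\sigma_3],\qquad[U_a,Z]=-4k_a^2\sigma_3.$$

Integrating by parts,

$$(\partial_1A,\dots,\partial_4A)=\hat b\left(\tfrac18\sin2\alpha\;\sigma_3,\ \tfrac18\sin2\alpha\;Z,\ \tfrac i4Z,\ -ik_a^2\sigma_3\right). \tag{D1}$$

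Here $\hat b=\int b(x)\cos(2k_ax)\,dx\ge\cos1$, since $k_a^2\in[-\frac14,\frac14]$.

Away from the exceptional points, $\sin2\alpha$ and $k_a^2$ are bounded away from zero. The four matrices (D1) then form a real basis of the complex plane

$$\mathcal P=\{X:\ {\rm tr}\,X={\rm tr}\,XU_a=0\}.$$

Choose $Q$, the background tolerance and the thickness of a neighborhood $\mathcal O$ of ${\rm supp}\,\chi$ small enough. Then, throughout $\mathcal O\times Q$, the matrix $A$ stays close to $1$ and its derivatives stay close to Eq. (D1). In particular, $s\mapsto A$ is bi-Lipschitz.

*Estimate at fixed $\lambda$.* We claim that for $\lambda\in\mathcal O$ and small $h$,

$${\rm vol}\,\mathcal Z\lesssim h^2\ln(1/h),\qquad\mathcal Z=\{s\in Q:\ |D-2|\le h\|B\|\}. \tag{D2}$$

Put $\tau=\|M-1\|/\|B\|\lesssim1$. The set $\{\tau\le\rho\}$ has diameter $\lesssim\rho$. This is trivial unless $\rho$ is small. For small $\rho$, the set is empty unless $\|B^{-1}\|=\|B\|\lesssim1$, and then the bi-Lipschitz property applies. In particular, for a large constant $\kappa$, the region $\tau\le\kappa\sqrt h$ has volume $\lesssim h^2$.

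Now take a point of $\mathcal Z$ with $\rho\le\tau\le2\rho$ and $\rho\ge\kappa\sqrt h$. The traceless matrix $N=M-D/2$ has norm of order $\rho\|B\|$, and

$$|{\rm tr}\,N^2|=\tfrac12|D^2-4|\lesssim h\|B\|^2\lesssim\kappa^{-2}\|N\|^2.$$

Since ${\rm tr}\,U_a^2=-2k_a^2$ is bounded away from zero, $N$ makes a finite angle with the line $\mathbb CU_a$. The complex linear form $X\mapsto{\rm tr}\,NX$ on $\mathcal P$ therefore has norm $\gtrsim\|N\|$.

We have $\partial_jD={\rm tr}(NA^{-1}\partial_jA)$. So the real $2\times4$ Jacobian of $D/\|B\|$ has both singular values $\gtrsim\rho$, while the second derivatives are $\lesssim1$. In a ball around the point whose radius is a small multiple of $\rho$, the set $\mathcal Z$ thus has volume $\lesssim\rho^2(h/\rho)^2=h^2$. By the diameter bound, boundedly many such balls cover all these points. Summing over dyadic values of $\rho$ proves Eq. (D2).

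*Dependence on $\lambda$.* Let $\ell(\lambda)$ be the largest radius, capped at a small constant, of a disc around $\lambda$ on which $\max\|B\|\le2\min\|B\|$. This function is 1-Lipschitz, and

$$\int_{\mathcal O}\ell^{-2}d^2\lambda\lesssim L^4. \tag{D3}$$

To see this, choose orthonormal coordinates $B_1,\dots,B_4$ on matrices that all have modulus $\|B\|/2$ at $\lambda=i$. By Jensen's formula, they have $O(L)$ zeros in a fixed large compact region containing $\mathcal O$. Dividing out the zeros and applying the Borel–Carathéodory inequality gives $|B_j'/B_j|\lesssim L/d$. Here $d$ is the distance to the nearest zero, capped at one. Hence $\ell\gtrsim d/L$.

Cauchy's estimate and $\|B\|\ge1$ also give $\ell\ge e^{-O(L)}$. Each zero therefore contributes $O(L^3)$ to the integral, which proves Eq. (D3).

*Conclusion.* Suppose that $|D(\lambda_1)-2|<r$ at some $\lambda_1\in{\rm supp}\,\chi$, and evaluate $\ell$ and $B$ there. On the disc $|\lambda-\lambda_1|\le\ell\sqrt r$, Cauchy's estimate gives

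$$D(\lambda)=D(\lambda_1)+D'(\lambda_1)(\lambda-\lambda_1)+O(r\|B\|).$$

If $\ell|D'(\lambda_1)|\ge\kappa'\sqrt r\,\|B\|$ for a large constant $\kappa'$, Rouché's theorem shows that $D$ takes each value in $|z-2|<r$ exactly once in this disc. This is the splitting property at $\lambda_1$.

Otherwise $|D-2|\le\kappa''r\|B\|$ throughout the disc, for a constant $\kappa''$. In that case

$$\int_{\mathcal O}\ell^{-2}\,\mathbf 1\{|D-2|\le\kappa''r\|B\|\}\,d^2\lambda\gtrsim r.$$

By Eqs. (D2) and (D3), the expectation of this integral on the event $s\in Q$ is $\lesssim K^2L^4r^2\ln(1/r)$. Markov's inequality bounds the probability of failure with $s\in Q$ by a constant times $K^2L^4r\ln(1/r)$. This tends to zero for $r=(KL)^{-5}$, which proves Eq. (15).

## Appendix E: Derivation of the quantum relations, Eqs. (16) and (17)

For $K>1/2$, the cosine needs only multiplicative renormalization. Rescaling the ring to unit length gives $H=L^{-1}H_0-gL^{1-\eta}H_1$, with $H_0$ and $H_1$ independent of $L$. A state with total energy density $\varepsilon$ therefore has total pressure

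$$-\langle\partial_LH\rangle=\varepsilon+(2-\eta)gC.$$

In the thermodynamic limit, the ground state has $\varepsilon=-e_0$ [19] and pressure $e_0$. Hence $(2-\eta)gC_{\rm gs}=2e_0$. The quenched state has $\varepsilon=0$, so its excess pressure is $P=(2-\eta)gC-e_0$. These two relations give Eq. (16).

For integer $4K\ge3$ the scattering is diagonal. Let $\varphi_{jl}=(2\pi i)^{-1}\partial_\vartheta\ln S_{jl}$ be the scattering kernel of the solitons and breathers. Its Fourier transform satisfies [20]

$$(1-\tilde\varphi(k))^{-1}=1-\frac{I}{2\cosh(\pi\xi k/2)},$$

where $I$ is the adjacency matrix of the Dynkin diagram $D_{4K}$. Since $\|I\|=2\cos(\pi\xi/2)<2$, the convolution operator $1-\varphi$ is positive.

A GGE is specified by fillings $0\le n_j(\vartheta)\le1$. Write $E_j=m_j\cosh\vartheta$ and $q_j=m_j\sinh\vartheta$, and define the dressing $f^{\rm dr}=f+\varphi*(nf^{\rm dr})$. The particle densities are $\rho=nE^{\rm dr}/2\pi$. Their velocities are $v=q^{\rm dr}/E^{\rm dr}$, with $|v|\le1$ by causality. The excess pressure is $P=\sum_j\int\rho_jv_jq_j\,d\vartheta$ [21,22].

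Set $u=nq^{\rm dr}$. The dressing equation becomes $q=(1-n)q^{\rm dr}+(1-\varphi)u$. Taking its scalar product with $u$ gives

$$2\pi P=\sum_j\int n_j(1-n_j)(q_j^{\rm dr})^2d\vartheta+\big(u,(1-\varphi)u\big)\ge0.$$

On the other hand, $|v|\le1$ gives

$$P\le\sum_j\int\rho_j|q_j|\,d\vartheta\le\sum_j\int\rho_jE_j\,d\vartheta=e_0. \tag{E1}$$

This establishes Eq. (17).

At $K=1/2$, solitons and antisolitons are free fermions with $n=(1-|\tanh\vartheta|)/2$. Then $e_0-P=M_s^2\ln2/\pi$ is finite, while $e_0$ diverges logarithmically with the cutoff. So $C_\infty/C_{\rm gs}\to1$.

For $K\to\infty$, the semiclassical correspondence [15,16] identifies the densities $\rho_j$ with the mean classical density of states. Equation (E1) then bounds $P/e_0$ by the ratio of the means of $\int|\omega_0|\,d\nu$ and $\int\gamma_0\,d\nu$. This ratio vanishes by Appendix B.

## Appendix F: Finite temperature and experimental realization

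An initial temperature $T_0$ multiplies the variances in Eq. (5) by $\coth(|k|/2T_0)$. The proof used only two properties of the Gaussian noise: the gradients have variance $O(1/K)$, and the four local modes have variance of order $1/K$. Both survive, with constants depending on $T_0$. Equation (9) therefore holds for every fixed $T_0/\Delta$, and does not require $T_0\ll\Delta$.

The theorem also covers an imprinted phase $\theta_0$, of the kind prepared in Ref. [23]. For $\ln K\ll L$ and $\ln L\ll K$, we have $c(0)\to\cos\theta_0$, so

$$\bar c=\cos^2(\theta_0/2).$$

By Eq. (B1), the number of breathers per unit length with mass above $2M_s\sigma$ is then $\sqrt{\sin^2(\theta_0/2)-\sigma^2}/2\pi$, for $0<\sigma<|\sin(\theta_0/2)|$. Measuring $\bar c$ as a function of $\theta_0$ would distinguish this state from the pendulum, Eq. (8). A flat potential is needed, because trap curvature produces a separate drift towards phase locking [6].
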